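\documentclass{amsart}
\usepackage[a4paper, margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Perf}{\mathcal{P}erf}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\prism}{\mathbf{\Delta}}
\newcommand{\tf}{[\tfrac{1}{p}]}
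\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Hodge--Tate stacks and \MakeLowercase{v}-perfect complexes via Frobenius]{Hodge--Tate stacks and \MakeLowercase{v}-perfect complexes via Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a qcqs $p$-adic formal scheme that is smooth over a perfectoid ring or over the integers of a $p$-adic field. Ansch\"utz, Heuer and Le Bras showed that the isogeny category of perfect complexes on the Hodge--Tate stack of $X$ embeds fully faithfully into v-perfect complexes on the generic fibre. We give a short proof that covers both cases at once and involves no Galois cohomology. It rests on a Verschiebung for absolute prismatic crystals, which comes from an inclusion of two explicit de Rham complexes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From the Hodge--Tate stack to the v-site}
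Let $p$ be a prime and let $X$ be a bounded $p$-adic formal scheme with adic generic fibre $\X$. If $S$ is a perfectoid ring, every map $\Spf(S)\to X$ has a canonical lift to the Hodge--Tate stack $X^\HT$ of Bhatt--Lurie and Drinfeld. A perfect complex $\E$ on $X^\HT$ therefore has a value $\E(S)\in\Perf(S)$. Sending an affinoid perfectoid $T\to\X$ to $\E(\O^+(T))\tf$ defines a functor
\[
\alpha_X^\ast\colon\Perf(X^\HT)\tf\to\Perf(\X_v).
\]
As in \cite{AHLB}, we consider two classes of formal schemes.
\begin{enumerate}
\item $X$ is \emph{smoothoid}: it is locally smooth over a perfectoid ring.
\item $X$ is \emph{arithmetic}: it is smooth over $\O_K$, where $K$ is a complete discretely valued extension of $\mathbb{Q}_p$ with perfect residue field $k$.
\end{enumerate}

\begin{theorem}[Ansch\"utz--Heuer--Le Bras, {\cite[Theorem 1.2]{AHLB}}]\label{t:main}
For qcqs smoothoid or arithmetic $X$, the functor $\alpha_X^\ast$ is fully faithful.
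\end{theorem}

The proof in \cite[\S\S2--5]{AHLB} presents $X^\HT$ locally as a classifying stack, determines how the Galois group of a perfectoid cover acts on the resulting period ring, and computes the cohomology of this action. The smoothoid case also uses Andr\'e's lemma. The arithmetic case also uses \cite[Theorem 3.12]{AHLB22}, which depends on Tate's normalized traces. Since no Galois group appears in the statement, one may ask:

\begin{question}
Is there a single argument for both cases that takes place on the prismatic site?
\end{question}

We give such an argument. It also yields an explicit integral bound.

\begin{theorem}[\S\ref{s:proof}]\label{t:integral}
Let $X=\Spf(R)$ be \'etale over formal affine $d$-space over $R_0$. Set $r=d$ if $R_0$ is perfectoid, and $r=d+1$ if $R_0=\O_K$. For all $\E\in\Perf(X^\HT)$ and $i\in\Z$, the kernel and cokernel of
\[
H^i(X^\HT,\E)\to H^i\big(R\textstyle\lim_S\E(S)\big)
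\]
are killed by $p^r$. Here $S$ runs through the perfectoid $R$-algebras.
\end{theorem}

The proofs apply unchanged when $k$ is imperfect with $[k:k^p]=p^s<\infty$, with $r=d+s+1$.

\subsection{The method}
Perfect prisms arise from arbitrary ones by iterating Frobenius. So we regard $\E$ as a prismatic crystal, and we have to bound the kernel and cokernel of the Frobenius pullback
\[
F^n\colon H^i(\E)\to H^i(\varphi^{n\ast}\E)
\]
independently of $n$. Two facts give such a bound.
\begin{enumerate}
\item A single Frobenius pullback can be undone at the cost of $\I^r$, where $\I$ is the Hodge--Tate ideal (Proposition~\ref{p:V}). Undoing $F^n$ thus costs the $r$-th power of $\I\varphi(\I)\cdots\varphi^{n-1}(\I)$.
\item The crystal $\varphi^{n\ast}\E$ lives modulo $\varphi^n(\I)$, and there this product divides $p$ (Lemma~\ref{l:p}).
\end{enumerate}
Fact (2) is elementary. For (1), we cover the prismatic site by a prism whose coordinates are \emph{free} $\delta$-variables. Its \v{C}ech nerve again has free coordinates, and (1) reduces to a Poincar\'e lemma for the polynomial ring $\Z_p\{t\}$.

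\subsection{Relation to previous work}
\begin{enumerate}
\item Besides \cite{AHLB}, cases of Theorem~\ref{t:main} are proved in \cite{AHLB22} and \cite{GMW} for $\Spf(\O_K)$, and by Min--Wang \cite{MW} for vector bundles in the arithmetic case. These proofs go through Galois cohomology. We use no result from these papers.
\item That perfectoid cohomology is a colimit along Frobenius is due to Bhatt--Scholze \cite[\S8]{BS}. We also claim no credit for the strategy of iterating a Frobenius isogeny. We recall it from Bhatt's lecture notes \cite{Bh}, for smooth formal schemes over a perfectoid base and with the relative Frobenius isogeny as input. We cite these notes from memory and cannot vouch for their exact scope.
\item In the smooth relative case, a Verschiebung is constructed in \cite[\S15]{BS}, and with coefficients in \cite{GR,GL}. The absolute Frobenius of regular rings is studied with Breuil--Kisin twists as coefficients in \cite{APC,BM}. These results rest on the Hodge--Tate comparison and the Nygaard filtration. Our contribution is the direct construction in \S\ref{s:V}, which needs neither of these, nor the gerbe structure of $X^\HT$. It requires no base prism, which is why ramified $\O_K$ needs no separate argument.
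\item Three ingredients are adapted from known ones. Lemma~\ref{l:key} is an explicit form of the identification $W[F]=\mathbb{G}_a^\sharp$ of Drinfeld \cite{Dr} and Bhatt--Lurie \cite[\S3.4]{APC}. The cosimplicial homotopy in Proposition~\ref{p:V} is the one used by Bhatt--de Jong \cite{BdJ} to compare crystalline and de Rham cohomology. The divisibility in Lemma~\ref{l:p} is standard, cf.\ \cite[\S2.2]{APC}. We include proofs of all three.
\end{enumerate}

\subsection{Plan of the paper}
In \S\ref{s:criterion} we introduce charts and reduce the local problem to a bound on $F^n$. In \S\ref{s:V} we construct the Verschiebung. We produce charts in \S\ref{s:examples} and finish the proof in \S\ref{s:proof}.

\subsection{Notations and recollections}
Prisms are bounded, and $X_\prism$ is the absolute prismatic site. We write its morphisms in the direction of ring maps. Completions are derived, and $M/^Lf$ is the cone of $f$ on $M$. We write $\varphi_\ast$ for restriction of scalars and $\varphi^\ast$ for derived extension of scalars along Frobenius.

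A \emph{perfect crystal} is an object $\G$ of $\lim_{(P,J)\in X_\prism}\Perf(P)$. We put $R\Gamma(\G):=R\lim\G(P)$, with cohomology groups $H^i(\G)$. Examples are $\I(P)=J$ and $\overline{\O}(P)=P/J$. The maps $\G(P)\to\varphi^\ast\G(P)$, $m\mapsto m\otimes1$, define a natural map
\[
F\colon R\Gamma(\G)\to R\Gamma(\varphi^\ast\G).
\]
We regard $\E\in\Perf(X^\HT)$ as a perfect crystal: $\E(P)$ is its pullback along the canonical map $\Spf(P/J)\to X^\HT$, viewed over $P$. For a perfect prism this is the complex $\E(P/J)$ from above.

We use the following general results.
\begin{enumerate}
\item[(R1)] A prism $(P,J)$ is classically $(p,J)$-complete, and a morphism $(P,J)\to(P',J')$ satisfies $J'=JP'$. If $J$ is principal, then $f\in J$ is a generator if and only if $\delta(f)$ is a unit. A $\delta$-structure extends uniquely to $(p,f)$-adically completed localizations \cite[\S\S2--3]{BS}.
\item[(R2)] The $(p,J)$-completion $P_\perf$ of $\varinjlim_\varphi P$ is the universal perfect prism under $(P,J)$. Perfect prisms have principal ideal, and $(P,J)\mapsto P/J$ identifies them with perfectoid rings \cite[Lemma 3.9, Theorem 3.10]{BS}.
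\item[(R3)] For quasi-syntomic $X$, quasi-coherent complexes on the prismatization of $X$ are equivalent to crystals of complete complexes on $X_\prism$ \cite[Proposition 8.15]{BL}. Applied to the pushforward from the Cartier divisor $X^\HT$, this gives $R\Gamma(X^\HT,\E)=R\Gamma(\E)$.
\item[(R4)] We have $\Perf(\X_v)=\lim_T\Perf(\O(T))$, where $T\to\X$ is affinoid perfectoid \cite[Theorem 2.1]{ALB}. The ring $\O^+(T)$ is perfectoid, and the generic fibre of a perfectoid ring is affinoid perfectoid \cite[Lemmas 3.20, 3.21]{BMS1}, \cite[\S2.1]{CS}.
\item[(R5)] Over a ring with bounded $p^\infty$-torsion, a $p$-complete and $p$-completely flat complex is a classically $p$-complete module with bounded $p^\infty$-torsion \cite[Lemma 4.7]{BMS2}.
\item[(R6)] Let $N$ be a $p$-torsion free ring. Let $(s_i)$ be a family in $N$ that is a \emph{$p$-basis} of $N/p$, meaning that the monomials in the $s_i$ with all exponents $<p$ form a basis of $\varphi_\ast(N/p)$. Then $\F_p[(s_i)]\to N/p$ has vanishing cotangent complex \cite[Proposition 5.13]{Sch}. Hence $\Z/p^n[(s_i)]\to N/p^n$ is formally \'etale for all $n$.
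\end{enumerate}
All of these are available for every quasi-syntomic $X$, whereas Theorem~\ref{t:main} is false in that generality \cite[Remark 2.8]{AHLB}.

\section{A Frobenius criterion for full faithfulness}\label{s:criterion}

In this section, $X=\Spf(R)$ is affine and $R$ has bounded $p^\infty$-torsion. We construct a cosimplicial prism that computes cohomology on $X^\HT$, and whose perfection computes cohomology on $\X_v$.

\subsection{Charts and their \v{C}ech nerves}

\begin{definition}\label{d:chart}
A \emph{chart of rank $r$} is a presentation $R=B/\xi$, where $B$ is $p$-complete and $p$-torsion free and $\xi$ is a non-zero-divisor, together with $x_1,\dots,x_r\in B$ such that:
\begin{enumerate}
\item[(a)] The $x_i$ form a $p$-basis of $B/p$.
\item[(b)] For every $(P,J)\in X_\prism$ with $J$ principal, $B\to R\to P/J$ lifts to a ring map $g\colon B\to P$ with $g(\xi)P=J$. We call such lifts \emph{admissible}.
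\end{enumerate}
\end{definition}

No $\delta$-structure on $B$ is involved. We fix a chart until the end of \S\ref{s:V}. By (R6), the $p$-completed cotangent complex of $B$ over $\Z_p$ is free on the differentials of the $x_i$. So $R$ is quasi-syntomic, and $B$ has derivations $\partial/\partial x_i$. Also by (R6), a lift $g\colon B\to P$ is the same as an arbitrary choice of lifts $g(x_i)\in P$ of the images of the $x_i$ in $P/J$.

\begin{lemma}\label{l:nerve}
\begin{enumerate}
\item For each $m\geq0$, there is an object $(A^m,I)\in X_\prism$ with a universal tuple of admissible lifts $g_0,\dots,g_m\colon B\to A^m$. The ring $A^m$ is $p$-torsion free.
\item Regard $A^m$ as a $B$-algebra via $g_0$, and put $y_{ji}:=g_j(x_i)$. Define $z_{ji}\in A^m$ by
\begin{equation}\label{e:z}
y_{ji}=x_i+\xi z_{ji}\qquad(1\leq j\leq m,\ 1\leq i\leq r).
\end{equation}
Let $\Lambda_m:=\Z_p\{x_i,z_{ji}\}$ be the free $\delta$-ring on these $(m+1)r$ variables. Then the following map is an isomorphism, where the completion is $(p,\xi)$-adic:
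\begin{equation}\label{e:relfrob}
A^m\mathbin{\widehat\otimes}_{\Lambda_m}\varphi_\ast\Lambda_m\to\varphi_\ast A^m,\qquad a\otimes b\mapsto\varphi(a)b.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B'$ be the $p$-completed polynomial ring over $B$ in variables $\delta^kx_i$ for $k\geq1$. The elements $\delta^kx_i$ for $k\geq0$ form a $p$-basis of $B'/p$. By (R6), $B'$ has a unique Frobenius lift extending the one on $\Z_p\{x_1,\dots,x_r\}$. Every ring map $g\colon B\to P$ to a prism extends uniquely to a $\delta$-map $B'\to P$, by $\delta^kx_i\mapsto\delta^k(g(x_i))$. Indeed, compatibility with $\delta$ is the equality of two ring maps $B'\to W_2(P/p^n)$ for all $n$. These agree on the $p$-basis and modulo the nilpotent kernel of $W_2(P/p^n)\to P/p^n$, so they agree by (R6).

If $g_0$ is admissible, the other lifts $g$ correspond bijectively to tuples $(z_i)\in P^r$, via $g(x_i)=g_0(x_i)+g_0(\xi)z_i$. As $g-g_0$ is a derivation modulo $J^2$, we have
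\[
\textstyle g(\xi)\equiv g_0(\xi)\big(1+\sum_ig_0(\partial\xi/\partial x_i)z_i\big)\mod J^2.
\]
Thus $g$ is admissible if and only if the second factor is a unit. We therefore put
\[
\textstyle w_j:=1+\sum_i(\partial\xi/\partial x_i)z_{ji},\qquad N:=B'\{z_{ji}\}\big[(\delta(\xi)w_1\cdots w_m)^{-1}\big],
\]
and let $A^m$ be the $(p,\xi)$-completion of $N$.

The ring $N$ is $p$-torsion free, and $N/p$ is a localization of a polynomial ring over $B/p$. So $A^m/^L\xi$ is $p$-completely flat over $R$, and hence discrete with bounded $p^\infty$-torsion by (R5). It follows that $A^m$ is the classical completion and that $\xi$ is a non-zero-divisor. As $\delta(\xi)$ is a unit, $(A^m,\xi A^m)$ is a prism. It has the stated universal property by (R1) and the two preceding paragraphs.

The $\delta^kx_i$ and $\delta^kz_{ji}$ form a $p$-basis of $N/p$. In particular $N/p$ is reduced, so it has bounded $\xi^\infty$-torsion and its $\xi$-completion $A^m/^Lp$ is discrete. Thus $A^m$ is $p$-torsion free. The $p$-basis property also says that $N/p\otimes_{\Lambda_m/p}\varphi_\ast(\Lambda_m/p)\to\varphi_\ast(N/p)$ is an isomorphism. The $\xi$-completion of this map is the reduction of \eqref{e:relfrob} modulo $p$, which proves (2).
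\end{proof}

By its universal property, $A^\bullet$ is the \v{C}ech nerve of $A^0$ in $X_\prism$. A map $f\colon[m]\to[m']$ sends $y_{ji}$ to $y_{f(j)i}$. By (b), every prism in $X_\prism$ receives a map from $A^0$ Zariski-locally. Hence
\begin{equation}\label{e:cech}
R\Gamma(\G)=\Tot\G(A^\bullet)
\end{equation}
for every perfect crystal $\G$. Each $\G(A^m)$ is a base change of $\G(A^0)$, so its Tor-amplitude is bounded independently of $m$. All cosimplicial complexes below are therefore uniformly bounded below, and totalization commutes with the filtered colimits that occur.

\subsection{Passing to the perfection}
We isolate the estimate that remains to be proved.

\begin{assumption}\label{a:frob}
For all $\E\in\Perf(X^\HT)$, $i\in\Z$ and $n\geq1$, the kernel and cokernel of $F^n\colon H^i(\E)\to H^i(\varphi^{n\ast}\E)$ are killed by $p^r$.
\end{assumption}

\begin{proposition}\label{p:criterion}
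Suppose that Assumption~\ref{a:frob} holds, and let $\E\in\Perf(X^\HT)$.
\begin{enumerate}
\item The kernel and cokernel of $H^i(X^\HT,\E)\to H^i(R\lim_S\E(S))$ are killed by $p^r$.
\item The map $R\Gamma(X^\HT,\E)\tf\to R\Gamma(\X_v,\alpha_X^\ast\E)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $S^m:=A^m_\perf/I$. By (R2) and (b), $S^0$ maps to every perfectoid $R$-algebra, and $S^\bullet$ is its \v{C}ech nerve among perfectoid $R$-algebras. So $R\lim_S\E(S)=\Tot\E(S^\bullet)$. By (R3) and \eqref{e:cech}, the map in (1) comes from the composition
\[
R\Gamma(\E)\to C:=\varinjlim_nR\Gamma(\varphi^{n\ast}\E)=\Tot\big(\E(A^\bullet)\otimes^L_{A^\bullet}\varinjlim_\varphi A^\bullet\big)\to\Tot\E(S^\bullet).
\]
By assumption, the first map has kernel and cokernel killed by $p^r$ on cohomology. Its cone is therefore $p$-complete, and hence so is $C$. As $\E(A^m)$ is a complex of $A^m/I$-modules, the second map is an isomorphism modulo $p$. Its source and target are $p$-complete, so it is an isomorphism. This proves (1).

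Let $U^m$ be the generic fibre of $\Spf(S^m)$. For an affinoid perfectoid $T$ over $\X$, maps $T\to U^m$ over $\X$ are the same as $R$-algebra maps $S^m\to\O^+(T)$. Thus every such $T$ maps to $U^0$, and $U^\bullet$ is the \v{C}ech nerve of $U^0$. By (R4),
\[
R\Gamma(\X_v,\alpha_X^\ast\E)=\Tot\big(\E(S^\bullet)\tf\big)=\big(\Tot\E(S^\bullet)\big)\tf,
\]
so (2) follows from (1).
\end{proof}

\section{A Verschiebung for perfect crystals}\label{s:V}

Our aim in this section is to invert $F$ from one side, up to $\I^r$. We resolve $A^\bullet$ by a de Rham complex in such a way that Frobenius becomes the projection to degree zero.

\subsection{The calculation in one variable}
Let $\Lambda:=\Z_p\{t\}=\Z_p[t_0,t_1,\dots]$, where $t_k:=\delta^kt$. Thus $\varphi(t_k)=t_k^p+pt_{k+1}$. Let $\partial$ be the $\Z_p$-linear derivation of $\Lambda$ with
\[
\partial t_0=1,\qquad\partial t_k=(-1)^k(t_0\cdots t_{k-1})^{p-1}.
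\]
Then $\partial\varphi(t_k)=p(t_k^{p-1}\partial t_k+\partial t_{k+1})=0$, so $\partial$ is a $\Lambda$-linear endomorphism of $\varphi_\ast\Lambda$.

\begin{lemma}\label{l:key}
The sequence $0\to\Lambda\xrightarrow{\varphi}\varphi_\ast\Lambda\xrightarrow{\partial}\varphi_\ast\Lambda\to0$ is a split exact sequence of free $\Lambda$-modules.
\end{lemma}

\begin{proof}
Give $t_k$ the degree $p^k$. Then $\varphi$ multiplies degrees by $p$, and $\partial$ lowers them by $1$. For an integer $a=\sum a_kp^k\geq0$ written in base $p$, the monomial $e_a:=\prod t_k^{a_k}$ has degree $a$. The $e_a$ form a basis of $\varphi_\ast\Lambda$, because this holds modulo $p$ and each graded piece is finite free over $\Z_p$.

Let $a\geq1$. For degree reasons,
\[
\partial e_a\in c_ae_{a-1}+\textstyle\sum_{b<a-1}\varphi(\Lambda)e_b\qquad\text{for some }c_a\in\Z_p.
\]
Modulo $p$, the constant $c_a$ is the coefficient of the monomial $e_{a-1}$ in
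\[
\partial e_a=\textstyle\sum_k(-1)^ka_k(t_0\cdots t_{k-1})^{p-1}e_a/t_k.
\]
Let $\ell$ be minimal with $a_\ell\neq0$. The term $k=\ell$ is $(-1)^\ell a_\ell e_{a-1}$, and the terms with $k>\ell$ are divisible by $t_\ell^p$. So $c_a$ is a unit. By triangularity, $\partial$ maps $\bigoplus_{a\geq1}\varphi(\Lambda)e_a$ isomorphically onto $\varphi_\ast\Lambda$. It kills the remaining summand $\varphi(\Lambda)e_0$.
\end{proof}

\subsection{A functorial resolution}
Each of the variables $t\in\{x_i,z_{ji}\}$ gives a derivation $\partial_t$ of $\Lambda_m$ as above. We extend it to $A^m$ as $\mathrm{id}\mathbin{\widehat\otimes}\partial_t$, using \eqref{e:relfrob}. The $\partial_t$ are then commuting derivations of $A^m$ that kill $\varphi(A^m)$. They define a de Rham complex $\omega_m^\ast$ with
\[
\omega^1_m:=\textstyle\bigoplus_tA^m\,\dd t,\qquad\omega^k_m:=\bigwedge^k\omega^1_m,\qquad\dd f:=\sum_t\partial_t(f)\,\dd t.
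\]

\begin{lemma}\label{l:poincare}
\begin{enumerate}
\item The map $\varphi\colon A^m\to\varphi_\ast\omega_m^\ast$ is a homotopy equivalence of complexes of $A^m$-modules. In particular, $\varphi\colon A^m\to\varphi_\ast A^m$ is split injective.
\item Each structure map $f\colon A^m\to A^{m'}$ extends uniquely to a map $\omega_m^\ast\to\omega_{m'}^\ast$ of differential graded algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the tensor product over $\Z_p$ of one copy of Lemma~\ref{l:key} for each variable, and apply $A^m\mathbin{\widehat\otimes}_{\Lambda_m}-$.

In (2), the extension $f_\ast$ must send $\dd t$ to $\dd f(t)$. We have to show that the derivation
\[
D:=f_\ast\circ\dd-\dd\circ f\colon A^m\to\omega^1_{m'}
\]
is zero. It kills the variables $t$, and it kills $\varphi(A^m)$. The identity
\[
0=D\varphi(a)=p\big(a^{p-1}Da+D\delta(a)\big)
\]
and $p$-torsion freeness show that $\ker D$ is stable under $\delta$. So $D$ kills the subring generated by $\Lambda_m$ and $\varphi(A^m)$, which is dense by \eqref{e:relfrob}. Any derivation is $(p,I)$-adically continuous, so $D=0$.
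\end{proof}

\subsection{Construction of the Verschiebung}

\begin{proposition}\label{p:V}
For each perfect crystal $\G$ there is a map
\[
V\colon R\Gamma(\I^r\otimes\varphi^\ast\G)\to R\Gamma(\G),
\]
natural in $\G$, such that $F\circ V$ is the map $\iota$ induced by the inclusion $\I^r\subseteq\O$.
\end{proposition}

\begin{proof}
Differentiating \eqref{e:z} gives
\[
\dd y_{0i}=\dd x_i,\qquad\dd y_{ji}=\dd x_i+z_{ji}\,\dd\xi+\xi\,\dd z_{ji}\quad(j\geq1).
\]
As $\xi$ comes from $A^0$, the form $\dd\xi$ is a linear combination of the $\dd x_i$. Hence the families
\[
(\dd y_{ji})_{j\geq0,\,i}\qquad\text{and}\qquad(\dd x_i,\ \xi\,\dd z_{ji})_{j\geq1,\,i}
\]
are two bases of the same submodule $M_m\subseteq\omega^1_m$. Put
\[
K^k_m:=I^{r-k}\cdot\textstyle\bigwedge^kM_m\subseteq\omega_m^k[1/\xi].
\]
The second basis shows that $K_m^k$ is spanned by the forms
\[
\xi^{r-a}\cdot(\text{product of $a$ distinct $\dd x_i$})\wedge(\text{product of $k-a$ distinct $\dd z_{ji}$}).
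\]
Since $a\leq r$, we get $K^k_m\subseteq\omega^k_m$. Next let $\eta$ be a product of $k$ of the $\dd y_{ji}$, and let $f\in A^m$. Then
\[
\dd(f\xi^{r-k}\eta)=\xi^{r-k-1}\big(\xi\,\dd f+(r-k)f\,\dd\xi\big)\wedge\eta
\]
lies in $K_m^{k+1}$, because $\xi\,\dd f$ and $\dd\xi$ lie in $M_m$. So $K_m^\ast$ is a subcomplex of $\omega_m^\ast$ with $K^0_m=I^r$.

The first basis shows that these subcomplexes are preserved by the cosimplicial structure maps. More precisely, let $L_m$ be the free abelian group on the symbols $\dd y_{ji}$, with $f\colon[m]\to[m']$ acting by $\dd y_{ji}\mapsto\dd y_{f(j)i}$. Then
\begin{equation}\label{e:K}
K^k_\bullet\cong I^{r-k}\otimes_\Z\textstyle\bigwedge^kL_\bullet
\end{equation}
as cosimplicial $A^\bullet$-modules. Projecting to form degree zero gives a commutative diagram of complexes of cosimplicial $A^\bullet$-modules:
\[
\begin{tikzcd}
\varphi_\ast K^\ast_\bullet\arrow[r,hook]\arrow[d,"q"']&\varphi_\ast\omega^\ast_\bullet\arrow[d]&A^\bullet\arrow[l,"\sim"']\arrow[dl,"\varphi"]\\
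\varphi_\ast I^r\arrow[r,hook]&\varphi_\ast A^\bullet.
\end{tikzcd}
\]
Apply the functor $\Phi:=\Tot(\G(A^\bullet)\otimes^L_{A^\bullet}-)$. By \eqref{e:cech}, the diagonal arrow becomes $F$ and the bottom arrow becomes $\iota$. By Lemma~\ref{l:poincare}, the top right arrow becomes an isomorphism. It suffices to show that $\Phi(q)$ is an isomorphism too, since we can then define $V$ by going around the top of the diagram.

For a monotone map $\tau\colon[m]\to[1]$, define $h_\tau\colon L_m\to L_m$ by $\dd y_{ji}\mapsto\tau(j)\,\dd y_{ji}$. These maps satisfy $h_\tau\circ f=f\circ h_{\tau f}$, so they form a cosimplicial homotopy from $0$ to the identity of $L_\bullet$. For $k\geq1$ and any cosimplicial abelian group $H$, the maps $\mathrm{id}\otimes\bigwedge^kh_\tau$ then show that the complex attached to $H\otimes_\Z\bigwedge^kL_\bullet$ is acyclic. We apply this to the cohomology groups $H$ of $(\I^{r-k}\otimes\varphi^\ast\G)(A^\bullet)$. By \eqref{e:K} and the spectral sequence of a totalization, $\Phi(\varphi_\ast K^k_\bullet)=0$ for all $k\geq1$.

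The fibre $\Phi(\varphi_\ast K_\bullet^{\geq1})$ of $\Phi(q)$ is therefore isomorphic to $\Phi(\varphi_\ast K_\bullet^{\geq k})$ for every $k\geq1$. If $\G(A^0)$ has Tor-amplitude in degrees $\geq b$, the latter complex lies in degrees $\geq b+k$. So the fibre is zero.
\end{proof}

\section{Examples}\label{s:examples}

We now check that smoothoid and arithmetic formal schemes locally have charts.

\subsection{Base rings}

\begin{lemma}\label{l:base}
\begin{enumerate}
\item A perfectoid ring $R_0$ has a chart of rank $0$.
\item Let $\O_K$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ whose residue field satisfies $[k:k^p]=p^s<\infty$. Then $\O_K$ has a chart of rank $s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $(B,(\xi))$ be the perfect prism of $R_0$. The empty family is a $p$-basis of $B/p$, so there is a unique lift $g\colon B\to P$. It is a $\delta$-map, by the argument with $W_2$ in the proof of Lemma~\ref{l:nerve}. Hence it is admissible by (R1).

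For (2), write $\O_K=C[u]/E(u)$, where $C$ is a Cohen ring of $k$ and $E$ is an Eisenstein polynomial of degree $e$. If $k$ is perfect, then $C=W(k)$. Take $B:=C\langle u\rangle$ and $\xi:=E(u)$. As coordinates take $u$ together with lifts to $C$ of a $p$-basis of $k$. Let $(P,J)$ be a prism over $\O_K$ with $J=\eta P$, and choose any lift $g\colon B\to P$.

If $e=1$, then $\xi=u-\pi$ with $\pi\in C$. Changing $g(u)$ to $g(\pi)+\eta$ makes $g$ admissible.

If $e\geq2$, then $g$ is already admissible. Indeed, $y:=g(u)$ satisfies $y^e\in(p,J)$, so it lies in the Jacobson radical. Thus $g(\xi)=y^e+pv$ with $v$ a unit, and
\[
\delta(y^e+pv)\equiv v^p+ey^{p(e-1)}\delta(y)\mod p
\]
is a unit. By (R1), $g(\xi)$ generates $J$.
\end{proof}

\subsection{Smooth algebras}

\begin{lemma}\label{l:smooth}
If $R_0$ has a chart of rank $r_0$ and $R$ is $p$-completely \'etale over $R_0\langle T_1,\dots,T_d\rangle$, then $R$ has a chart of rank $r_0+d$.
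\end{lemma}

\begin{proof}
Let $R_0=B_0/\xi$ be the given chart. Lift the \'etale $(R_0/p)[T_1,\dots,T_d]$-algebra $R/p$ to an \'etale $B_0[T_1,\dots,T_d]$-algebra \cite[Tag 04D1]{Stacks}, and let $B$ be its $p$-completion. By (R5) and the uniqueness of \'etale lifts, $B/^L\xi=R$. The coordinates of $B_0$ together with the $T_i$ form a $p$-basis of $B/p$. Finally, an admissible lift $B_0\to P$ extends to an admissible lift $B\to P$ by lifting the $T_i$ arbitrarily.
\end{proof}

\section{Iterated Frobenius and the proof of full faithfulness}\label{s:proof}

It remains to verify Assumption~\ref{a:frob} by iterating Proposition~\ref{p:V}.

\subsection{The uniform bound}
Let $X=\Spf(R)$ have a chart of rank $r$. For $n\geq1$, put
\[
\I_n:=\I\otimes\varphi^\ast\I\otimes\dots\otimes\varphi^{(n-1)\ast}\I.
\]
This is an invertible crystal with a natural map $\I_n\to\O$.

\begin{lemma}\label{l:p}
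There is a section $s_n\in H^0(\I_n\otimes\varphi^{n\ast}\overline{\O})$ whose image in $H^0(\varphi^{n\ast}\overline{\O})$ is $p$.
\end{lemma}

\begin{proof}
By restriction along $X\to\Spf(\Z_p)$, we may assume that $R=\Z_p$, with a chart from Lemma~\ref{l:base}. Then $A^m$ and $A^m/\xi$ are $p$-torsion free, so $(p,\xi)$ is a regular sequence in $A^m$. Put $\xi_i:=\varphi^i(\xi)$. Since $\xi_n\equiv\xi^{p^n}$ modulo $p$, the element $\xi_n$ is a non-zero-divisor and the ring
\[
Q:=A^m/\xi_n=(\varphi^{n\ast}\overline{\O})(A^m)
\]
is $p$-torsion free.

We have $\xi_{i+1}=\xi_i^p+pu_i$ with units $u_i$, and all $\xi_i$ lie in the Jacobson radical. Write $\sim$ for equality in $Q$ up to a unit. Then $\xi_{n-1}^p\sim p$. If $i\leq n-2$ and $\xi_{i+1}^2$ divides $p$ in $Q$, then $\xi_i^p=\xi_{i+1}-pu_i\sim\xi_{i+1}$, and so $\xi_i^2$ divides $p$ as well. Descending induction gives $p\sim\xi^{p^n}$ and
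\[
\xi_0\xi_1\cdots\xi_{n-1}\sim\xi^{1+p+\dots+p^{n-1}}.
\]
As $1+p+\dots+p^{n-1}\leq p^n$, this product divides $p$ in $Q$. In particular it is a non-zero-divisor. So $p$ has a unique preimage in $\I_n(A^m)\otimes_{A^m}Q$. By uniqueness these preimages are compatible with the cosimplicial structure, and they define $s_n$ by \eqref{e:cech}.
\end{proof}

\begin{proposition}\label{p:bound}
Assumption~\ref{a:frob} holds for $X$.
\end{proposition}

\begin{proof}
Let $\E\in\Perf(X^\HT)$ and put $\G_n:=\I_n^r\otimes\varphi^{n\ast}\E$, with its natural map $\iota_n\colon\G_n\to\varphi^{n\ast}\E$. Set $\G_0:=\E$ and $\iota_0:=\mathrm{id}$. Then $\G_{n+1}=\I^r\otimes\varphi^\ast\G_n$, so Proposition~\ref{p:V} gives maps
\[
V^n\colon R\Gamma(\G_n)\to R\Gamma(\G_{n-1})\to\dots\to R\Gamma(\E).
\]
We have $F^nV^n=\iota_n$ by induction, because the naturality of $F$ gives
\[
F^{n+1}V^{n+1}=F\circ\iota_n\circ V=\varphi^\ast(\iota_n)\circ F\circ V=\varphi^\ast(\iota_n)\circ\iota=\iota_{n+1}.
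\]
The crystal $\varphi^{n\ast}\E$ is a module over $\varphi^{n\ast}\overline{\O}$. Multiplication by $s_n^r$ is thus a map $\varphi^{n\ast}\E\to\G_n$ whose composition with $\iota_n$ is $p^r$. Hence
\[
\psi:=V^n\circ s_n^r\colon R\Gamma(\varphi^{n\ast}\E)\to R\Gamma(\E)
\]
is natural in $\E$ and satisfies $F^n\psi=p^r$. This bounds the cokernel of $F^n$.

To bound the kernel, we show that $\psi F^n(c)=p^rc$ for every $c\in H^i(\E)$. After shifting $\E$ we may assume that $i=0$. By (R3), $c$ is then the image of $1$ under a morphism $\O_{X^\HT}\to\E$. By naturality we may assume that $\E=\O_{X^\HT}$, which corresponds to the crystal $\overline{\O}$. In this case $F^n$ is injective on $H^0(\overline{\O})\subseteq A^0/I$, since $\varphi\colon A^0\to\varphi_\ast A^0$ is split injective by Lemma~\ref{l:poincare}. The claim now follows from $F^n\psi F^n(c)=F^n(p^rc)$.
\end{proof}

\subsection{Full faithfulness in the smoothoid and arithmetic cases}

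\begin{proof}[Proof of Theorem~\ref{t:integral}]
By Lemmas~\ref{l:base} and~\ref{l:smooth}, $R$ has a chart of rank $r$. Apply Propositions~\ref{p:bound} and~\ref{p:criterion}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The functor $\alpha_X^\ast$ is symmetric monoidal, and $R\mathrm{Hom}(\E_1,\E_2)=R\Gamma(\E_1^\vee\otimes\E_2)$ for perfect complexes on either side. So it suffices to show that, for each $\E\in\Perf(X^\HT)$, the map
\[
R\Gamma(U^\HT,\E)\tf\to R\Gamma(\mathcal{U}_v,\alpha_X^\ast\E)
\]
is an isomorphism for every quasi-compact open $U\subseteq X$ with generic fibre $\mathcal{U}$.

Cover $X$ by finitely many affine opens $X_j$ as in Theorem~\ref{t:integral}. Every affine open of an $X_j$ has a chart by \S\ref{s:examples}, so the claim holds for it by Propositions~\ref{p:bound} and~\ref{p:criterion}(2). Both sides satisfy Mayer--Vietoris in $U$. As $X_j$ is separated, the claim follows for all quasi-compact opens of $X_j$. As $X$ is quasi-separated, it then follows for all $U$, by induction on the number of $X_j$ needed to cover $U$.
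\end{proof}

\end{document}
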